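# Instantaneous energy of unstable states: exact results for the transition and long time regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many models the instantaneous energy $\mathcal E(t)$ of an unstable state tends to the minimal energy $\mathcal E_{min}$, and numerical studies show high peaks of $\mathcal E(t)$ between the exponential and power law regimes. We solve this transition region analytically. For the truncated Breit–Wigner density we prove that the survival probability vanishes at a finite time for an infinite sequence of widths, near which the peaks are unbounded. For a large class of narrow resonances, including weakly coupled Friedrichs–Lee models, we find the shape, height and statistics of the peaks. We also show that the coarse-grained energy is a step function and that its time integral is quantized. Finally, without assuming any form of the energy distribution, we give a necessary and sufficient condition for $\mathcal E(t)$ to tend to $\mathcal E_{min}$ in the mean.

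## 1. Introduction

The decay of a normalized state $|\phi\rangle$ of a system with selfadjoint Hamiltonian $H$ is described by the survival probability $\mathcal P(t)=|a(t)|^2$, where

$$a(t)=\langle\phi|e^{-iHt/\hbar}|\phi\rangle=\int_{\mathcal E_{min}}^\infty\omega(E)\,e^{-iEt/\hbar}\,dE. \tag{1}$$

Here $\omega\ge0$ is the energy density of the state and $\mathcal E_{min}$ is the lower end of its support [1]. Khalfin [2] showed that a finite $\mathcal E_{min}$ excludes exponential decay as $t\to\infty$, and Rothe et al. [3] reported observing a power law tail.

Wherever $a(t)\neq0$, the effective Hamiltonian and the instantaneous energy are

$$h(t)=i\hbar\,\frac{a'(t)}{a(t)},\qquad \mathcal E(t)=\Re\,h(t). \tag{2}$$

For a resonance of energy $\mathcal E^0$ and width $\gamma$ we put

$$\Delta=\mathcal E^0-\mathcal E_{min},\qquad R=\Delta/\gamma,\qquad \tau=\hbar/\gamma .$$

Urbanowski [4] (see also [5, 6]) showed that $\mathcal E(t)\to\mathcal E_{min}$ for smooth densities with a power law threshold. For the Breit–Wigner density with $R=10$ and $R=100$ he found numerically that $\mathcal E(t)$ greatly exceeds $\mathcal E^0$ in the transition region. This region surrounds the time $t_{as}$ at which the exponential and nonexponential parts of $a(t)$ have equal moduli. The long time result was later extended to logarithmic thresholds [7] and to higher orders [8]. Although [8] expresses $h(t)$ through exponential integrals, the sizes of the peaks in [8, 9] are again obtained numerically.

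More is known about $a(t)$ itself. Rufeil Fiori and Pastawski [10] observed that destructive interference of its two parts can bring $\mathcal P(t)$ close to zero. Transition times and oscillations are analyzed in [11]. For tunnelling models, Feng [12] recently proved that the pole term and the leading threshold term approximate the evolution uniformly near $t_{as}$. Such an approximation does not determine the peaks, because at a peak the two terms in the denominator of (2) nearly cancel.

The aim of this paper is to prove the following statements, which to our knowledge are new. In them $n\ge0$ and $\theta\in[0,1)$ are the integer and fractional parts of the relative phase of the two parts of $a(t_{as})$, counted in turns as in (10) below.

**(A)** For the truncated Breit–Wigner density, $\mathcal P(t)$ vanishes at some $t>0$ if and only if $R$ belongs to a certain sequence $R_1<R_2<\dots\to\infty$, with $\frac12<R_1<1$. For all other $R>R_1$ there is a peak with $\mathcal E-\mathcal E_{min}>\Delta^2/(\pi\gamma\theta)$.

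**(B)** For the general densities of Sec. 3 there is also an infinite sequence of such critical ratios. For noncritical $R\to\infty$, with relative error $O(1/\ln R)$ uniformly in $\theta$,

$$\max_{t\ge\tau}\mathcal E(t)-\mathcal E_{min}\simeq\frac{\Delta^2}{\pi\gamma\,\theta},\qquad \min_{t\ge\tau}\mathcal E(t)-\mathcal E_{min}\simeq-\frac{\Delta^2}{\pi\gamma\,(1-\theta)} .$$

As $R$ varies, $\theta$ becomes uniformly distributed. The time spent by $\mathcal E(t)$ above a given level obeys a law independent of the density.

**(C)** In both cases, for noncritical $R$, all $T>0$ and threshold exponent $\lambda$,

$$\Big|\int_0^T(\mathcal E-\mathcal E_{min})\,dt-\Delta\min(T,t_{as})\Big|<2\pi\hbar,$$

$$\int_0^\infty(\mathcal E-\mathcal E_{min})\,dt=2\pi\hbar\Big(n+\frac{\lambda+1}4\Big).$$

The integer $n$ equals the number of zeros of $a(t)$ in the quadrant $\Re t>0$, $\Im t<0$.

**(D)** Take any state of finite mean energy for which (2) is defined at all large times. Then $\mathcal E(t)$ has a limit in the mean if and only if the zeros in that quadrant have a linear density $d$. The limit is $\mathcal E_{min}+2\pi\hbar d$.

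Complex time zeros were used to relate the modulus and phase of wave functions in [13], and were studied for finite systems in [14]. The idea of relating a mean frequency to a density of zeros comes from the theories of almost periodic functions [15] and entire functions [16].

From now on $\hbar=1$ and $\mathcal E_{min}=0$. In Secs. 2 and 3 we also take $\Delta=1$, so that $\gamma=1/R$ and $\tau=R$.

## 2. The model

Let $\Theta$ be the unit step function and $N$ a normalization constant. Consider, for any $R>0$, the density [4, 17]

$$\omega(E)=\frac N{2\pi}\,\Theta(E)\,\frac{\gamma}{D(E)},\qquad D(E)=(E-z)(E-\bar z),\qquad z=1-\frac{i\gamma}2 . \tag{3}$$

Extending the integral (1) to the whole axis and subtracting the added part gives, for $t\ge0$,

$$a(t)=N\big[e^{-izt}+b(t)\big],\qquad b(t)=-\frac\gamma{2\pi}\int_0^\infty\frac{e^{iEt}\,dE}{(E+z)(E+\bar z)} . \tag{4}$$

In particular $|b(t)|\le-b(0)<\frac12$. The poles lie in the left half-plane, so the contour can be rotated to $E=iu$:

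$$b=-\frac{i\gamma}{2\pi}\,G,\qquad G(t)=\int_0^\infty e^{-ut}\kappa(u)\,du,\qquad \kappa(u)=\frac1{|z|^2-u^2+2iu}. \tag{5}$$

We first show that both the modulus and the phase of $b$ are monotone.

**The modulus.** By the convolution theorem,

$$|G(t)|^2=\int_0^\infty e^{-st}K(s)\,ds,\qquad K(s)=\int_0^s\kappa(u)\,\overline{\kappa(s-u)}\,du .$$

Since $i\gamma\kappa=(z+iu)^{-1}-(\bar z+iu)^{-1}$, we have

$$\gamma^2K=I(z,\bar z)+I(\bar z,z)-I(z,z)-I(\bar z,\bar z),$$

where

$$I(p,q)=\int_0^s\frac{du}{(p+iu)(q-i(s-u))}=\frac{\ln(1+is/p)+\ln(1-is/q)}{s-i(p-q)} .$$

Put $s_\pm=s(s\pm\gamma)/|z|^2>-1$ and $l_\pm=\ln(1+s_\pm)$. Then

$$I(z,\bar z)=\frac{l_-}{s-\gamma},\qquad I(\bar z,z)=\frac{l_+}{s+\gamma},\qquad I(z,z)+I(\bar z,\bar z)=\frac{l_++l_-}{s}.$$

It follows that

$$K(s)=\frac1{\gamma|z|^2}\left[\frac{\ln(1+s_-)}{s_-}-\frac{\ln(1+s_+)}{s_+}\right]>0, \tag{6}$$

because $\xi^{-1}\ln(1+\xi)=\int_0^1(1+u\xi)^{-1}du$ decreases for $\xi>-1$. Thus $|b|^2$ is the Laplace transform of a positive function. So $|b|$ is positive and has negative derivative, and $\ln|b|$ is convex by Hölder's inequality.

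**The phase.** From (5),

$$\Im\big[\kappa(u)\overline{\kappa(v)}\big]=-2(u-v)(|z|^2+uv)\,|\kappa(u)\kappa(v)|^2 .$$

Symmetrizing the double integral for $G'\bar G$ in $u$ and $v$ gives

$$\Im(G'\bar G)=\int_0^\infty\!\!\int_0^\infty(u-v)^2(|z|^2+uv)\,|\kappa(u)\kappa(v)|^2e^{-(u+v)t}\,du\,dv>0 . \tag{7}$$

So $\chi(t)=\arg(-b(t))$ satisfies $\chi'>0$. Moreover $\Re(-b)>0$ because $\Im\kappa<0$, and $G\sim1/(|z|^2t)$ at infinity. Hence $\chi$ increases from $0$ to $\pi/2$.

**The transition time.** Write

$$a(t)=Ne^{-izt}\,[1-Q(t)],\qquad Q=-b\,e^{izt}=e^{x+iy}, \tag{8}$$

with $x=\gamma t/2+\ln|b|$ and $y=t+\chi$. We have shown that

$$x\ \text{is convex},\qquad x'<\gamma/2,\qquad y'>1. \tag{9}$$

Since $x(0)<0$ and $x\to\infty$, the function $x$ has exactly one zero $t_{as}$, and $x'(t_{as})>0$. Therefore $t_{as}$ depends smoothly on $R$, and so does

$$\nu=\frac{y(t_{as})}{2\pi}=n+\theta,\qquad n=\lfloor\nu\rfloor . \tag{10}$$

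By (8), $a(t)=0$ exactly when $t=t_{as}$ and $\nu$ is an integer. We call such values of $R$ *critical*.

**The critical ratios.** For nonreal $\zeta$ let

$$F(\zeta)=\int_0^\infty \frac{e^{-i\xi}}{\xi-\zeta}\,d\xi .$$

Integration by parts gives $F'=-iF-1/\zeta$. Partial fractions give $2\pi i\,a/N=F(\bar zt)-F(zt)$. At a zero of $a$ the two terms have a common value $F_0$. Rotating the contour in the first of them, we get

$$F_0=\int_0^\infty\frac{e^{-u}\,du}{u+\gamma t/2-it},\qquad\text{so}\qquad \Re F_0>0 .$$

At the same point the differential equation for $F$ yields

$$2\pi i\,\partial_t(a/N)=\gamma F_0,\qquad 2\pi i\,\partial_\gamma(a/N)=tF_0-i/|z|^2 .$$

Comparison with (8) at $Q=1$ shows that

$$\Im\,\frac{x_\gamma+iy_\gamma}{x_t+iy_t}=-\frac{\Re(1/F_0)}{\gamma|z|^2}<0,$$

where subscripts denote partial derivatives. Hence

$$2\pi\,\frac{d\nu}{d\gamma}=\frac{y_\gamma x_t-x_\gamma y_t}{x_t}<0 .$$

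In other words, $d\nu/dR>0$ whenever $\nu$ is an integer, so $\nu$ takes each integer value at most once. Three estimates locate these values.

- For $R=\frac12$ we have $\Re\kappa=(2-u^2)/(4+u^4)\ge(1-u^2)/2$, so $|b(4)|\ge7/(64\pi)>e^{-4}$. Thus $t_{as}<4$ and $2\pi\nu<4+\pi/2<2\pi$.
- For $R=1$ we have $|\kappa|\le4/5$, so $|b(2\pi)|\le1/(5\pi^2)<e^{-\pi}$. Thus $t_{as}>2\pi$ and $\nu>1$.
- For all $R$, the bound $|b|<\frac12$ gives $t_{as}>2R\ln2$. Thus $\nu\to\infty$ as $R\to\infty$.

*Consequently, for each $n\ge1$ there is exactly one $R_n$ with $\nu(R_n)=n$. These numbers increase to infinity, and $\frac12<R_1<1$.*

**The peaks.** With $h_b=ib'/b$, formulas (2) and (4) give

$$h=\frac{z-Qh_b}{1-Q}=h_b+\frac{y'-ix'}{1-e^{x+iy}} . \tag{11}$$

Let $R$ be noncritical. For $k\ge1$ define $t_k$ by $y(t_k)=2\pi k$, and put $x_k=x(t_k)$. As $\Re h_b=-\chi'<0$, formula (11) implies $(1-e^{x_k})\,\mathcal E(t_k)>1$. The number $x_k$ has the sign of $k-\nu$, and by (9)

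$$|x_k|<\frac\gamma2\,|t_k-t_{as}|<\frac{\pi|k-\nu|}R .$$

Therefore

$$\big(1-e^{\pi(k-\nu)/R}\big)\,\mathcal E(t_k)>1\qquad(k=1,2,\dots). \tag{12}$$

Now use $(1-e^{-u})^{-1}=\frac12+\frac12\coth\frac u2$ and $|\coth u|>1/|u|$. For every noncritical $R>R_1$ we obtain

$$\mathcal E(t_n)>\frac12+\frac R{\pi\theta},\qquad \mathcal E(t_{n+1})<\frac12-\frac R{\pi(1-\theta)} . \tag{13}$$

This completes the proof of (A). One peak tends to $+\infty$ as $R$ decreases to a critical value, and one tends to $-\infty$ as $R$ increases to it.

**The integrated energy.** The integral $\Phi(T)=\int_0^T\mathcal E\,dt$ is the continuous branch of $-\arg a(T)$ that vanishes at $T=0$. Let $\operatorname{Arg}$ denote the principal value. For noncritical $R$, (8) gives

$$\Phi(T)=\begin{cases}T-\operatorname{Arg}(1-Q),&T\le t_{as},\\[2pt] T-y(T)+(2n+1)\pi-\operatorname{Arg}(1-1/Q),&T\ge t_{as}.\end{cases} \tag{14}$$

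The constant in the second line is fixed by continuity at $t_{as}$, where $\operatorname{Arg}(1-Q^{\pm1})=\pm\pi(\theta-\frac12)$.

Both principal values in (14) lie in $(-\pi/2,\pi/2)$. For $T\ge t_{as}$, the difference $\Phi(T)-t_{as}$ is the sum of three terms: $\pi(1-2\theta)$, the increment of $t-y(t)$ over $[t_{as},T]$, and $-\operatorname{Arg}(1-1/Q)$. Since $t-y=-\chi$, we conclude that

$$|\Phi(T)-\min(T,t_{as})|<2\pi,\qquad \Phi(\infty)=2\pi n+\frac\pi2 . \tag{15}$$

These are the two formulas of (C) for $\lambda=0$.

## 3. Some generalizations

We now turn to densities of the form discussed in the last section of [4],

$$\omega(E)=\frac N{2\pi}\,\Theta(E)\,v(E)\,\frac\gamma{D(E)},\qquad v(E)=E^\lambda f(E),\qquad \alpha=\lambda+1>0 . \tag{16}$$

The form factor $f\ge0$ need not be analytic and may depend on $\gamma\in(0,\gamma_0]$. We assume that it is smooth in $(E,\gamma)$ for $E>0$ and that $f(0)$ is smooth in $\gamma$. We also assume that there are constants $c>0$, $\mu\in(0,1]$ and $C_j$, independent of $\gamma$, such that $f(0)\ge c$, $f(1)\ge c$ and, for all $j\ge0$,

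$$\begin{gathered}|f(0)|\le C_0,\qquad \big|\partial_E^j[f(E)-f(0)]\big|\le C_jE^{\mu-j}\quad(0<E\le1),\\ |\partial_E^jv(E)|\le C_jE^{-\mu j}\quad(E\ge1).\end{gathered} \tag{17}$$

Finally, (17) is required to hold with $\gamma\partial_\gamma f$ in place of $f$. Examples are the model (3), and exponential or Gaussian form factors with any $\lambda>-1$.

Throughout this section $R$ is large, and all $O$-estimates are uniform in $R$ and $t$.

**Separation of the exponential part.** Expansions with a pole term are known to exist without analyticity (see, e.g., [18]). We need one that also controls derivatives in $t$ and $\gamma$.

Fix an integer $m>\max(\alpha+3,1/\mu)$. Let $p$ be the Taylor polynomial of $v$ at $E=1$ of degree $m+1$, and write $p=Dp_1+\ell$ with $\deg\ell\le1$. The coefficients of $p_1$ and $\ell$ are bounded uniformly in $\gamma$. Put

$$Z=\ell(z)=p(z)=f(1)+O(\gamma),$$

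and define $b$ by $a=N[Ze^{-izt}+b]$. By (17),

$$\int_{-\infty}^\infty|\Theta v-f(1)|\,\frac{\gamma}{D}\,dE=O(\gamma\ln R),\qquad\text{so}\qquad \sup_{t\ge0}|b(t)|=O(\gamma\ln R). \tag{18}$$

To estimate $b$ at large times, put $c_0=f(0)/|z|^2$ and decompose

$$\frac{\Theta v}D=\frac\ell D+c_0\,\Theta E^\lambda e^{-E}+u_0+u_1 . \tag{19}$$

Here $u_0$ is the product of $\Theta\,(v/D-c_0E^\lambda e^{-E})$ and a fixed smooth cutoff, which equals $1$ near $0$ and is supported in $|E|<\frac12$. The function $u_1$ is the remainder. We take Fourier transforms in the sense of distributions and restrict them to $t>0$.

By residues, the first term of (19), multiplied by $\gamma/2\pi$, has the transform $Ze^{-izt}$. The second has the transform $c_0\Gamma(\alpha)(1+it)^{-\alpha}$.

The third term satisfies $|\partial^ju_0|\le CE^{\lambda+\mu-j}$ for $j\le m$. For $r=0,1,2$ and $t\ge1$, split $E^ru_0$ by a smooth cutoff at $E\sim1/t$. Estimate the inner part directly and integrate the outer part by parts $m$ times. Each part then has a transform of size $O(t^{-\alpha-\mu-r})$.

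The last term is smooth at $E=0$. Near $E=1$ it equals $p_1+(v-p)/D-c_0E^\lambda e^{-E}$. Its first $m$ derivatives are uniformly bounded there, because

$$|\partial^j(v-p)|\le C|E-1|^{m+2-j},\qquad |\partial^jD^{-1}|\le C|E-1|^{-2-j}.$$

At infinity, $\partial^m(E^ru_1)=O(|E|^{-\mu m})$ for $r\le2$. So $\partial^m(E^ru_1)$ is bounded in $L^1$, and the transform of $E^ru_1$ is continuous and $O(t^{-m})$.

Adding these contributions, we find for $t\ge1$ and $r=0,1,2$

$$\partial_t^r\Big[\frac{2\pi}\gamma\,b(t)-c_0\Gamma(\alpha)(it)^{-\alpha}\Big]=O(t^{-\alpha-\mu-r}). \tag{20}$$

All bounds used above survive an application of $\gamma\partial_\gamma$. Indeed, $\gamma\partial_\gamma D^{-1}=-\gamma^2D^{-2}/2$ obeys the same bounds as $D^{-1}$, since $\gamma\le2|E-z|$. Hence $\gamma\partial_\gamma(b/\gamma)=O(t^{-\alpha})$ and $\gamma\partial_\gamma Z=O(1)$.

Put $Q=-be^{izt}/Z=e^{x+iy}$, so that (11) holds again. By (20), for $t$ larger than a fixed constant we have $b\ne0$ and $h_b=O(1/t)$. For these $t$ the branch of $y$ can be chosen so that

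$$\begin{aligned}&x=\frac{\gamma t}2-\alpha\ln t-\ln R+O(1),\qquad y=t+\pi-\frac{\pi\alpha}2-\operatorname{Arg}Z+O(t^{-\mu}),\\ &x'+iy'=\frac\gamma2+i+O(1/t),\qquad x''+iy''=O(t^{-2}),\\ &\partial_\gamma(x+iy)=\frac t2+O(R).\end{aligned} \tag{21}$$

In particular (11) gives $h(t)\to0$ as $t\to\infty$, in agreement with [4].

**The transition time and the critical ratios.** Choose a constant $M\ge1$ such that $x'\ge\gamma/4$ for $t\ge MR$. For $t\le MR$, (18) shows that $Q\to0$ uniformly as $R\to\infty$. So for large $R$ there is exactly one $t_{as}$ with $|Q|=1$, and (21) gives

$$t_{as}=R\,\big[2(\lambda+2)\ln R+2(\lambda+1)\ln\ln R+O(1)\big]. \tag{22}$$

Define $\nu$, $n$, $\theta$, $t_k$ and $x_k$ as in Sec. 2, and let $\delta=1/\ln R$. For $t-t_{as}=O(R)$, (21) and (22) imply

$$x'=\frac\gamma2\,[1+O(\delta)],\qquad y'=1+O(\gamma). \tag{23}$$

Consequently $dt_{as}/d\gamma=-x_\gamma/x'=-Rt_{as}[1+O(\delta)]$, and $2\pi\,d\nu/d\gamma=y'\,dt_{as}/d\gamma+O(R)$. Thus

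$$\frac{d\nu}{dR}=\frac{t_{as}}{2\pi R}\,[1+O(\delta)]\sim\frac{\lambda+2}\pi\,\ln R . \tag{24}$$

*So for large $R$ the survival probability has a real zero exactly at the solutions $R_n$ of $\nu(R_n)=n$, and*

$$R_n\sim\frac{\pi n}{(\lambda+2)\ln n}. \tag{25}$$

**The peaks.** Let $R$ be noncritical and $t\ge\tau$. If $|x|\ge1$, then $h=O(1)$ by (11).

If $|x|\le1$, then $|t-t_{as}|\le4R$. Choose $k$ such that $\psi=y-2\pi k\in[-\pi,\pi]$, and regard $x$ as a function $X(\psi)$. Then $X(0)=x_k$, $X'=O(\gamma)$ and $X''=O(1)$. The function $(1-e^\zeta)^{-1}+\zeta^{-1}$ is bounded for $|\Re\zeta|\le1$, $|\Im\zeta|\le\pi$. So (11) gives

$$\mathcal E=-y'\,\frac{X-\psi X'}{X^2+\psi^2}+O(1).$$

By Taylor's formula,

$$X-\psi X'=x_k+O(\psi^2),\qquad X^2+\psi^2=(x_k^2+\psi^2)\,[1+O(\gamma)].$$

Using (23) and $x(t_{as})=0$, we arrive at

$$\mathcal E(t)=-[1+O(\gamma)]\,\frac{x_k}{x_k^2+(t-t_k)^2}+O(1),\qquad x_k=\frac{\pi(k-\nu)}R\,[1+O(\delta)]. \tag{26}$$

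The high peaks are therefore Lorentzian in time. They are positive before $t_{as}$ and negative after it. The error in $x_k$ is a relative one, so (26) stays valid arbitrarily close to a critical ratio. Taking $k=n$ and $k=n+1$ gives

$$\begin{aligned}\mathcal E_+&=\max_{t\ge\tau}\mathcal E=\frac{R}{\pi\theta}\,[1+O(\delta)],\\ \mathcal E_-&=\min_{t\ge\tau}\mathcal E=-\frac{R}{\pi(1-\theta)}\,[1+O(\delta)].\end{aligned} \tag{27}$$

In particular the bounds (13) are asymptotically sharp. Eliminating $\theta$ gives a relation whose leading term contains neither $\lambda$ nor $f$:

$$\frac1{\mathcal E_+}+\frac1{|\mathcal E_-|}=\frac\pi R\,[1+O(\delta)]. \tag{28}$$

**Statistics of the peaks.** Let $R$ be uniformly distributed in $[R_*,R_*+1]$, with $R_*\to\infty$. By (24), $\nu$ ranges over an interval whose length tends to infinity, and its density there is constant up to a factor $1+o(1)$. Hence $\theta$ becomes uniform on $[0,1)$, and

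$$\operatorname{Prob}\big(\mathcal E_+>\beta R/\pi\big)\to1/\beta\qquad(\beta\ge1). \tag{29}$$

Next fix $\beta>1$, and let $T_\beta$ be the total time after $\tau$ during which $\mathcal E(t)>\beta$. By (11), this inequality says that $Q$ lies in a disc. As $R\to\infty$, the centre and radius of the disc tend, uniformly in $t\ge\tau$, to $c_\beta=1-1/(2\beta)$ and $r_\beta=1/(2\beta)$.

By (23), $Q(t)$ makes one turn in time $2\pi[1+o(1)]$, and during that turn $x$ grows by $\pi\gamma[1+o(1)]$. So $\pi\gamma T_\beta$ is, up to $o(1)$, a Riemann sum for

$$\iint_{|Q-c_\beta|<r_\beta}dx\,dy=\iint_{|Q-c_\beta|<r_\beta}\frac{d^2Q}{|Q|^2}=\int_0^{r_\beta}\frac{2\pi s\,ds}{c_\beta^2-s^2}.$$

Therefore

$$\lim_{R\to\infty}\frac{T_\beta}\tau=\ln\frac{(2\beta-1)^2}{4\beta(\beta-1)} . \tag{30}$$

The substitution $Q\to1/Q$ gives the same limit for the time during which $\mathcal E<1-\beta$. This completes the proof of (B).

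**The integrated energy.** Formula (14) holds after subtracting $\operatorname{Arg}Z=O(\gamma)$ from both lines. By (21), $t-y(t)$ varies by $o(1)$ on $[t_{as},\infty)$, and its limit is known. Hence, for large noncritical $R$,

$$|\Phi(T)-\min(T,t_{as})|<2\pi,\qquad \Phi(\infty)=2\pi n+\frac{\pi\alpha}2 . \tag{31}$$

It remains to identify $n$. The function $(1+it)^\alpha a(t)$ is analytic and polynomially bounded for $\Im t<0$, and continuous up to the real axis. By (20) and $a(-t)=\overline{a(t)}$, it has the same positive limit at both ends of that axis. By the Phragmén–Lindelöf theorem it is bounded. It is then the Poisson integral of its boundary values, so it has this limit in all directions.

Apply the argument principle to $a$ on the quarter disc $|t|<T$, $\Re t>0$, $\Im t<0$. The imaginary axis contributes nothing, since $a>0$ there. The arc contributes $-\pi\alpha/2+o(1)$, and the real segment contributes $\Phi(T)$. By (31) the number of zeros is $n$. The same argument applies to the model (3) for every noncritical $R$. This proves (C).

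**The Friedrichs–Lee model.** We now check that the assumptions hold for a standard Hamiltonian model of decay. Let a level $|\phi\rangle$ of energy $E_1>0$ be coupled to the continuum $[0,\infty)$ by

$$|\langle E|H|\phi\rangle|^2=\epsilon\rho(E),\qquad \rho(E)=E^\lambda\rho_0(E),\qquad\lambda>0 .$$

Here $\rho_0\ge0$ is the restriction of a Schwartz function, with $\rho_0(0)>0$ and $\rho_0(E_1)>0$. The diagonal element of the resolvent in the state $|\phi\rangle$ has the boundary value $1/J$, where

$$J(E,\epsilon)=E-E_1-\epsilon\Sigma(E),\qquad \Sigma(E)=\int_0^\infty\frac{\rho(E')\,dE'}{E-E'+i0}.$$

By scaling, $(E\partial_E)^j\Sigma$ is the same transform of $(E\partial_E)^j\rho$. The latter function, extended by zero, decreases rapidly and is Hölder continuous of order $\mu=\min(\lambda,\frac12)$. By the Plemelj–Privalov theorem, $(E\partial_E)^j\Sigma$ is bounded and Hölder continuous of order $\mu$. For $j\ge1$ it vanishes at $E=0$, where the integrand is a total derivative. Thus

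$$\big|\partial_E^j[\Sigma(E)-\Sigma(0)]\big|\le C_jE^{-j}\min(1,E^\mu)\qquad(E>0). \tag{32}$$

For small $\epsilon>0$, a real zero of $J$ would have to lie near $E_1$. But there $\Im J=\pi\epsilon\rho>0$. So the energy distribution is absolutely continuous, with density $\omega=\epsilon\rho/|J|^2$.

We use the first order case of the Malgrange preparation theorem [19, Theorem 7.5.5]. It states that a smooth complex function with $J=0$ and $\partial_EJ\ne0$ at $(E_1,0)$ factors near that point as

$$J=U(E,\epsilon)\,(E-z_\epsilon),$$

with $U\ne0$ and $z_\epsilon$ smooth. Differentiation gives $z_\epsilon=E_1+\epsilon\Sigma(E_1)+O(\epsilon^2)$.

Away from $E_1$, define $U=J/(E-z_\epsilon)=1+O(\epsilon)$. Then $U$ is bounded away from zero, and both $U$ and $\partial_\epsilon U$ are bounded and obey estimates of the form (32). Take $\Re z_\epsilon$ as the unit of energy. We obtain (16) and (17) with

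$$v=\frac{\rho}{|U|^2},\qquad \gamma=\frac{2\pi\rho(E_1)}{E_1}\,\epsilon+O(\epsilon^2),$$

where $\gamma$ is smooth in $\epsilon$.

*All results of this section therefore hold for these Hamiltonians. In particular, there is a sequence of couplings $\epsilon_n\to0$ for which the evolved state becomes exactly orthogonal to $|\phi\rangle$ at a finite time.*

## 4. Arbitrary energy distributions

We now drop all assumptions on the form of the energy distribution. It need not even have a density. Its support still begins at $\mathcal E_{min}=0$.

For $\Im t<0$ the amplitude is analytic, $|a|\le1$, and $a(-\bar t)=\overline{a(t)}$. The function $L(s)=-\ln a(-is)$ is nonnegative and nondecreasing. Every interval $[0,\varepsilon]$ carries a positive probability $p_\varepsilon$, and $L(s)\le\varepsilon s-\ln p_\varepsilon$. Hence

$$L(s)=o(s)\qquad(s\to\infty). \tag{33}$$

To define (2) at long times, we assume that on some real half-line $t>T_0>0$ the amplitude does not vanish and $a'$ extends continuously from the lower half-plane. The second condition is automatic when the mean energy is finite.

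Let $\zeta_j$ be the zeros of $a$ in the quadrant $S=\{\Re t>0,\ \Im t<0\}$, repeated according to multiplicity. Let $\mathcal N(T)$ be the number of them with $2T_0<|\zeta_j|\le T$. This number is finite.

By a *weight* we mean a $C^2$ function $w\ge0$ with compact support in $(0,1)$ and integral $1$. We say that $\mathcal E(t)$ tends to $\mathcal E_\infty$ *in the mean* if, for every weight,

$$\langle\mathcal E\rangle_{w,T}=\frac1T\int w(t/T)\,\mathcal E(t)\,dt\to\mathcal E_\infty\qquad(T\to\infty).$$

Ordinary convergence implies convergence in the mean.

Apply Green's formula in $S$ to $u=\ln|a|$ and $W(t)=w(|t|/T)$, with $T$ large. The normal derivative of $W$ vanishes on both boundary rays. That of $u$ vanishes on the imaginary ray by symmetry, and on the real ray it equals $\Re(ia'/a)=\mathcal E$. The Laplacian of $u$ consists of a mass $2\pi$ at each zero. Therefore

$$T\,\langle\mathcal E\rangle_{w,T}=2\pi\sum_jW(\zeta_j)-\iint_Su\,\nabla^2W . \tag{34}$$

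To bound the last term, use Poisson's inequality for the bounded analytic function $a$ in the half-plane $\Im t<-\eta$. Since $u\le0$, it reads

$$\frac1\pi\int_{-\infty}^\infty\frac{T\,|u(\xi-i\eta)|}{T^2+\xi^2}\,d\xi\le L(T+\eta).$$

As $u$ is even in $\xi$, it follows that

$$\int_0^T|u(\xi-i\eta)|\,d\xi\le\pi TL(2T)\qquad(0<\eta<T).$$

Also $|\nabla^2W|\le C_w/T^2$, where $C_w=\sup_r|w''(r)+w'(r)/r|$. Integrating over $\eta$ gives

$$\Big|\langle\mathcal E\rangle_{w,T}-\frac{2\pi}T\sum_jw(|\zeta_j|/T)\Big|\le\pi C_w\,\frac{L(2T)}T . \tag{35}$$

By (33) the right-hand side tends to zero. In particular, $\liminf\langle\mathcal E\rangle_{w,T}\ge0$ for every such state.

Suppose that $\mathcal N(T)/T\to d<\infty$. Then

$$\frac1T\sum_jw(|\zeta_j|/T)=-\int w'(r)\,\frac{\mathcal N(rT)}T\,dr\to d,$$

so $\mathcal E\to2\pi d$ in the mean.

Conversely, suppose that $\mathcal E\to2\pi d$ in the mean. Approximate the indicator of $(\frac14,\frac12]$ from above and below by multiples of weights. Then (35) gives $\mathcal N(T)-\mathcal N(T/2)=[d/2+o(1)]\,T$. Summing over $T,T/2,T/4,\dots$ yields $\mathcal N(T)/T\to d$. Restoring units, we have proved

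$$\mathcal E(t)\to\mathcal E_{min}+2\pi\hbar d\ \text{ in the mean}\quad\Longleftrightarrow\quad\frac{\mathcal N(T)}T\to d . \tag{36}$$

This is (D). *The instantaneous energy tends to $\mathcal E_{min}$ in the mean if and only if $\mathcal N(T)=o(T)$.*

Every positive value of $d$ occurs. For $E_*>0$ take $\omega\propto\Theta(E)E^2e^{-|E-E_*|}$. The only jump of $\omega'$ is at $E_*$, so integration by parts gives

$$a(t)=\frac{Ce^{-iE_*t}}{t^2}+O(t^{-3}),\qquad ia'(t)=E_*\frac{Ce^{-iE_*t}}{t^2}+O(t^{-3}),$$

with $C\ne0$. Thus $h(t)\to E_*$, although the support of $\omega$ begins at $0$.

## 5. Final remarks

The large values of $\mathcal E(t)$ found numerically in [4] occur for every sufficiently narrow resonance of the class (16), (17). Their scale is $\Delta^2/\gamma$. By (24) and (27), a change of $R$ of order $1/\ln R$ takes the highest peak from its least possible value, about $\Delta^2/(\pi\gamma)$, to infinity. A peak height computed for one value of $R$ is therefore very sensitive to that value, whereas the relations (28) and (30) are not. For example, by (30), $\mathcal E-\mathcal E_{min}$ exceeds $2\Delta$ for a total time close to $\tau\ln(9/8)$, whatever the form factor.

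Reference [4] suggests two places where the effect might appear. The first is broad resonances such as the $\sigma$ meson. Since $\frac12<R_1<1$, the model (3) does have arbitrarily high peaks for a resonance whose width exceeds its distance from the threshold. However, (12) shows that $\mathcal E(t)$ also falls below $\mathcal E_{min}$. It therefore cannot be read as the outcome of an ordinary energy measurement, which agrees with its interpretation as a weak value in [8].

The second suggestion is that the peaks produce massive halos around astrophysical sources. Our results speak against this. By (C), the average of $\mathcal E(t)$ over any interval of length $T$ is less than $\mathcal E^0+4\pi\hbar/T$. Moreover, the mass of a halo would involve the energy weighted by the survival probability. In the units of Sec. 3, (11) gives

$$\mathcal P(t)\,h(t)=|NZ|^2e^{-\gamma t}\,(1-\bar Q)\,(z-Qh_b).$$

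This expression has no small denominator, and the factor $1-\bar Q$ suppresses it at the high peaks.

The three parts of the paper have different ranges of validity. The results of Sec. 2 cover all widths. Those of Sec. 3 are asymptotic in $R$ and assume a single resonance and a single threshold. The criterion (36) requires no model, but it characterizes convergence in the mean. It determines the pointwise limit whenever that limit exists, without asserting that it does.
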